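\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\inner}[2]{\left( #1 , #2 \right)}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\begin{document}

\title{A sharp volume test for Widder's uniqueness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
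\maketitle

\begin{abstract}
By Widder's theorem, a nonnegative solution of the heat equation on $\R^n$ is determined by its initial data. We prove the same on any complete manifold or local Dirichlet space which satisfies the $n$-dimensional Sobolev inequality and whose volume growth obeys $\int^\infty r^{n-1}V(r)^{-1}\,dr=\infty$. No curvature bound, doubling property, Poincar\'e inequality or Harnack inequality is assumed. For manifolds of dimension $n\ge5$ we show that this test is exactly sharp.
\end{abstract}

\tableofcontents

\section{Introduction}

This article asks how fast the volume of a space with a Sobolev inequality may grow before nonnegative solutions of the heat equation cease to be determined by their initial data.

We begin with the situation in $\R^n$. The Cauchy problem
\begin{equation}
\partial_t u=\Delta u \quad\text{in } (0,T)\times\R^n, \qquad u(0,\cdot)=f,
\end{equation}
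never has a unique solution, but it has at most one \emph{nonnegative} solution. More precisely, each nonnegative solution of the equation is of the form $P_t\nu$, where $P_t$ is the heat semigroup and $\nu$ is a uniquely determined measure. This is due to Widder \cite{widder} on the line, and Aronson \cite{aronson} proved it for uniformly parabolic equations in any dimension.

On other spaces, heat may arrive from infinity. Eldredge and Saloff-Coste \cite{es}, following Ancona and Taylor \cite{at}, showed that on a local Dirichlet space with a local parabolic Harnack inequality (and some mild regularity), every nonnegative solution splits uniquely as
\begin{equation}\label{rep}
u(t,x)=P_t\nu(x)+h(t,x),
\end{equation}
where $h$ is a nonnegative solution which vanishes for $t\le0$. Widder's theorem in its original form thus holds exactly when there is no such $h$ other than $0$. We then say that the space has the \emph{Widder property}.

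Apart from special geometries, the sufficient conditions for this property that we know of all pass through a quantitative Harnack inequality. Kor\'anyi and Taylor \cite{kt} used one that holds uniformly at a fixed scale; see also \cite[Section 7]{es}. Li and Yau \cite{ly} treated lower Ricci curvature bounds, Saloff-Coste \cite{sc92} allowed uniformly elliptic operators, and Murata \cite{murata95} found the sharp curvature condition. The most general result is that of Ishige and Murata \cite{im}. It requires the parabolic Harnack inequality, with a fixed constant, on the balls of radius at most $\rho_0(r)$ at distance $r$ from a base point, where $\rho_0$ is nonincreasing and $\int^\infty\rho_0(r)\,dr=\infty$.

For \emph{bounded} solutions, no such local information is needed. Grigor'yan's test \cite{grigoryan} gives uniqueness from an upper bound on the volume $V(r)$ of the balls around a single point. For nonnegative solutions this cannot suffice, because a very thin cusp has finite volume and still admits heat from infinity (see \cite{murata11}). The usual way of excluding cusps is to assume a Sobolev inequality
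\begin{equation}\label{sobolev}
\norm{f}_{2n/(n-2)}^2\le C\int|\nabla f|^2\,d\mu ,
\end{equation}
which forces $V(r)\ge cr^n$.

Our main result, Theorem \ref{global}, says that a complete space satisfying (\ref{sobolev}) has the Widder property as soon as
\begin{equation}\label{test}
\int^\infty\frac{r^{n-1}}{V(r)}\,dr=\infty.
\end{equation}
Theorem \ref{sharp} is a converse. For $n\ge5$ and any nondecreasing $\omega\ge1$ with $\int^\infty dr/(r\omega(r))<\infty$, there is a complete $n$-manifold with (\ref{sobolev}) and $V(r)=O(r^n\omega(r))$ on which the Widder property fails. So growth of order $r^n\log r$ is admissible, and growth of order $r^n(\log r)^{1+\epsilon}$ is not. The positive result comes from a local criterion, Theorem \ref{local}, which also shows that in the Ishige--Murata theorem for the heat equation, the Harnack inequality can be replaced by doubling and a heat kernel upper bound.

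Without a Harnack inequality we have no growth estimate for nonnegative solutions, so we cannot reduce the problem to a uniqueness class. We observe instead that nonuniqueness makes Green's formula fail for a pair of nonnegative functions $u,v$, and we prove a Caccioppoli-type inequality for $u\nabla v-v\nabla u$. Slicing along the level sets of $v/u$ gives a sequence of functions which exchange very little heat in unit time. By analyticity, slices whose indices differ by much more than $R^2$ exchange little heat even in time $R^2$. Each of them therefore occupies its own volume $R^n$, and this limits their number.

Several of the tools are borrowed. Slicing along level sets goes back to Cranston and McConnell \cite{cm} and Aikawa and Murata \cite{am}, who used it to bound lifetimes of conditioned diffusions from above. Our use of complex analysis is in the spirit of Coulhon and Sikora \cite{cs}. The principle that a volume upper bound gives a heat kernel lower bound appears in Coulhon and Grigor'yan \cite{cg}, and the final cutoff argument is Gaffney's \cite{gaffney}. In the counterexample, a solution is first built on a subdomain and then lifted, as in Murata's work on heat escape \cite{murata03}.

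Uniqueness classes for solutions of arbitrary sign are discussed in \cite{grigoryan,gmr,helee}.

\section{Definition of the Widder property}

Let $X$ be a locally compact, separable, connected metrizable space, and $\mu$ a Radon measure with full support. Let $(\E,\D)$ be a symmetric, regular, strictly local Dirichlet form on $L^2(X,\mu)$; see \cite{fot}. We write $\inner{f}{g}=\int fg\,d\mu$. The heat semigroup $P_t$ is extended to nonnegative measurable functions by monotone convergence.

\begin{notation}
For $\Omega\subset X$ open, $\D(\Omega)$ is the closure of $\D\cap C_c(\Omega)$ in $\D$. The form $(\E,\D(\Omega))$ has nonnegative generator $L_\Omega$ and semigroup $P^\Omega_t\le P_t$. The space $\D_\loc$ consists of the functions which agree on each precompact open set with an element of $\D$. For $u\in\D_\loc$ and $g\in L^2_\loc$, we write $\Delta u=g$ if $\E(u,\varphi)=-\inner{g}{\varphi}$ for all compactly supported $\varphi\in\D$.
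\end{notation}

Let $I$ be an open interval. As in \cite{sturm2,es}, a function $h$ on $I\times X$ is a \textbf{local weak solution} if it agrees on each compact set with an element of $L^2(I;\D)\cap W^{1,2}(I;\D^*)$, and
\begin{equation}\label{weak}
\inner{h(t)-h(s)}{\varphi}=-\int_s^t\E(h(\tau),\varphi)\,d\tau
\end{equation}
for all $s<t$ in $I$ and all compactly supported $\varphi\in\D$. We always use the version for which $t\mapsto h(t)$ is continuous in $L^2_\loc$. We shall need the minimality of the heat semigroup: if $h\ge0$, then
\begin{equation}\label{minimal}
P_s[h(t)]\le h(t+s)\qquad(s>0,\ t\in I,\ t+s\in I).
\end{equation}
This is proved in \cite[Section 5]{es} from the parabolic maximum principle, with no use of the Harnack inequality or of a heat kernel.

\begin{definition}
The space $X$ has the \textbf{Widder property} if, for every $T>0$, the only nonnegative local weak solution on $(-\infty,T)\times X$ which vanishes for $t\le0$ is $0$.
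\end{definition}

Under the assumptions of \cite{es}, which hold on every connected Riemannian manifold, the decomposition (\ref{rep}) turns the Widder property into the statement that each nonnegative solution on $(0,T)\times X$ equals $P_t\nu$ for a unique Radon measure $\nu$.

\section{Assumptions}

The first assumption is in force throughout the paper. It holds on every complete, connected, noncompact Riemannian manifold, where $d$ is the Riemannian distance.

\begin{assumption}\label{basic}
The space $X$ is noncompact and the energy measures are absolutely continuous, so that we may write $\E(f,g)=\int\nabla f\cdot\nabla g\,d\mu$. The intrinsic distance
\[
d(x,y)=\sup\{f(x)-f(y): f\in\D_\loc\cap C(X),\ |\nabla f|\le1\}
\]
is a metric which defines the topology of $X$, and its closed balls are compact.
\end{assumption}

Here $\nabla f\cdot\nabla g$ denotes the carr\'e du champ, and expressions such as $|u\nabla v-v\nabla u|$ are defined by expanding the square. We fix $o\in X$ and set $V(x,r)=\mu(B(x,r))$ and $V(r)=V(o,r)$.

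We use the following standard facts; see \cite{fot,sturm1,sturm2}.
\begin{enumerate}
\item The product and chain rules hold. In particular, $F(u,v)\in\D_\loc$ if $u,v\in\D_\loc$ and $F$ is $C^1$ with bounded gradient.
\item The distance to a set lies in $\D_\loc$ and has gradient at most $1$.
\item Call a continuous, compactly supported element of $\D$ with bounded gradient a \textbf{cutoff function}. Multiplication by a cutoff function supported in $\Omega$ maps $\D_\loc$ into $\D(\Omega)$.
\item If the supports of $f$ and $g$ are at distance $r$, then $|\inner{P^\Omega_tf}{g}|\le e^{-r^2/4t}\norm{f}_2\norm{g}_2$. By \cite[Theorem 3.4]{cs}, this Davies--Gaffney estimate is equivalent to \textbf{finite propagation speed}: the operator $\cos(t\sqrt{L_\Omega})$ enlarges supports by at most $|t|$.
\end{enumerate}

The second assumption is used only where it is mentioned. The number $m$ plays the role of a local dimension, and $n$ that of a dimension at infinity.

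\begin{assumption}\label{ultra}
There are real numbers $m\ge n\ge0$ and $C_0$ such that
\[
\norm{P_t}_{1\to\infty}\le C_0\gamma(t)\quad\text{for all } t>0,\qquad\text{where }\gamma(t)=t^{-m/2}+t^{-n/2}.
\]
\end{assumption}

This is equivalent to a Nash inequality: for some $C$,
\begin{equation}\label{nash}
\norm{f}_2^2\le Cs\,\E(f)+C\gamma(s)\norm{f}_1^2\qquad(s>0,\ f\in\D\cap L^1).
\end{equation}
We recall the argument. The spectral theorem gives
\begin{equation}\label{spectral}
\norm{f}_2^2\le s\,\E(f)+\inner{P_sf}{f},
\end{equation}
so Assumption \ref{ultra} implies (\ref{nash}). Conversely, let $y(t)=\norm{P_tf}_2^2$, where $f\in L^2$ and $\norm{f}_1=1$. Applying (\ref{nash}) to $P_tf$ with $s=2t/(C(m+1))$ gives $(t^{m+1}y)'\le C't^m\gamma(t)$. Hence $y\le C''\gamma$, and $\norm{P_{2t}}_{1\to\infty}\le\norm{P_t}_{1\to2}^2\le C''\gamma(t)$.

For the local version of our theorem, we need such a bound only on a family of open sets.

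\begin{definition}\label{collar}
A \textbf{collar} is a triple $(A,\Omega,\rho)$, where $\rho>0$, $A$ is a nonempty Borel set, and $\Omega$ is a precompact open set containing $\{x:d(x,A)<\rho\}$. Fix $m\ge0$ and let $N\ge e$. The collar has \textbf{size at most $N$} (with exponent $m$) if
\begin{equation}\label{size}
\norm{P^\Omega_t}_{1\to\infty}\le\frac{N}{\mu(\Omega)}\Big(\frac{\rho^2}{t}\Big)^{m/2},\qquad0<t\le\rho^2.
\end{equation}
\end{definition}

Under Assumption \ref{ultra}, any collar with $\rho\ge1$ has size at most
\begin{equation}\label{size-ultra}
N=e+2C_0\,\rho^{-n}\mu(\Omega),
\end{equation}
because $\gamma(t)\le2\rho^{-n}(\rho^2/t)^{m/2}$ for $t\le\rho^2$.

\section{Examples}

\subsection{Sobolev inequalities}

When $m=n>2$, Assumption \ref{ultra} is equivalent to (\ref{sobolev}) by a theorem of Varopoulos \cite{varopoulos}. When $n=0$, it only asks for a uniform polynomial bound on the heat kernel at small times.

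By (\ref{nash}), the assumption survives if $\E$ and $\mu$ are replaced by a comparable form and measure. The same is true of the test (\ref{test}). Our uniqueness theorem therefore applies, along with the Laplacian, to all symmetric uniformly elliptic operators in divergence form with measurable, time-independent coefficients.

\subsection{Minimal submanifolds}

A complete $n$-dimensional minimal submanifold of a Euclidean space, $n\ge2$, satisfies Assumption \ref{ultra} with $m=n$, by the Michael--Simon inequality \cite{ms}. Theorem \ref{global} shows that it has the Widder property if $V(r)=O(r^n\log r)$. No bound on the second fundamental form is required.

\subsection{Spaces with small necks}

Take two copies of $\R^n$, $n\ge3$. From each, remove the same locally finite family of balls, whose doubles are disjoint. Glue the copies along the boundary spheres and round off the seams. The result has $V(r)\le Cr^n$, and it satisfies (\ref{sobolev}) by the extension argument in Appendix \ref{app}. Hence it has the Widder property. At a neck of radius $a$, however, a Harnack inequality with a fixed constant holds only up to scales of order $a$. As the radii may tend to zero arbitrarily fast, the criterion of \cite{im} does not cover these manifolds.

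\section{Properties of the Wronskian}

Call $(u,v)$ a \textbf{pair} if $u,v\in\D_\loc$ are nonnegative and $\Delta u,\Delta v$ exist in $L^2_\loc$. Its \textbf{Wronskian} is
\[
J=u\nabla v-v\nabla u.
\]
Suppose $\zeta\in\D$ is bounded and compactly supported, with $\zeta u,\zeta v\in\D$. Computing $\E(v,\zeta u)-\E(u,\zeta v)$ in two ways gives
\begin{equation}\label{green}
\int J\cdot\nabla\zeta\,d\mu=\int\zeta\,(v\Delta u-u\Delta v)\,d\mu .
\end{equation}
We first show that when the Widder property fails, (\ref{green}) can fail for $\zeta=1$, even though the right side converges absolutely.

\begin{lemma}\label{reduction}
If $X$ does not have the Widder property, then there are a pair $(u,v)$, a function $\bar u\in L^2_\loc$ and a number $\delta\in(0,1]$ such that:
\begin{enumerate}
\item $u\le\bar u$, and $P_su\le\bar u$ for $0<s\le\delta$;
\item $\int_X(\bar uv+v|\Delta u|+u|\Delta v|)\,d\mu<\infty$;
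\item $\int_X(v\Delta u-u\Delta v)\,d\mu>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h\ge0$ be a nonzero local weak solution on $(-\infty,T)\times X$ which vanishes for $t\le0$. Choose $b\in(0,T)$ and a bounded, compactly supported $f\ge0$ such that the continuous function $\inner{h(t)}{f}$ is not identically zero on $(0,b)$. Choose $\delta\in(0,1]$ with $b+\delta<T$. By (\ref{minimal}),
\begin{equation}\label{hf}
\inner{h(t)}{P_sf}\le\inner{h(t+s)}{f}\le C\qquad(s,t\ge0,\ s+t\le b+\delta).
\end{equation}
Set $U(t)=\int_0^th(s)\,ds$ and $W(t)=\int_0^tP_sf\,ds$. Then $\Delta U(t)=h(t)$ by (\ref{weak}), and $\Delta W(t)=P_tf-f$. For $t\in(0,b)$, take
\[
u=U(t),\qquad\bar u=U(t+\delta),\qquad v=W(b-t).
\]
Property 1 follows from (\ref{minimal}), and property 2 from (\ref{hf}).

By Tonelli's theorem, the integrals $\int_0^b\inner{h(t)}{W(b-t)}dt$ and $\int_0^b\inner{U(t)}{P_{b-t}f}dt$ are both equal to the finite integral of $\inner{h(t)}{P_sf}$ over the triangle $s,t>0$, $s+t<b$. Hence
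\[
\int_0^b\int_X(v\Delta u-u\Delta v)\,d\mu\,dt=\int_0^b\inner{U(t)}{f}dt>0,
\]
and property 3 holds for some $t$.
\end{proof}

The next inequality is the main estimate of the paper. Its linear dependence on $N$ is what leads to a sharp test.

\begin{proposition}[Caccioppoli-type inequality for the Wronskian]\label{caccioppoli}
Let $(A,\Omega,\rho)$ be a collar of size at most $N$, and let $(u,v)$ be a pair. Suppose that $\bar u\in L^2_\loc$, $\delta>0$ and $K\ge1$ satisfy $u\le\bar u$ and $P_su\le K\bar u$ for $0<s\le\delta$. Then
\begin{equation}\label{cacc}
\int_A|J|\,d\mu\le C\rho\int_\Omega(v|\Delta u|+u|\Delta v|)\,d\mu+CN\Big(\frac\rho\delta+\frac{\log(NK)}{\rho}\Big)\int_\Omega\bar uv\,d\mu,
\end{equation}
where $C$ depends only on the exponent $m$.
\end{proposition}

Replacing $\mu$ by $\mu/\mu(\Omega)$ and $\E$ by $\rho^2\E/\mu(\Omega)$ turns $d$, $\Delta$, $P_t$ and $\delta$ into $d/\rho$, $\rho^2\Delta$, $P_{\rho^2t}$ and $\delta/\rho^2$. It preserves (\ref{size}) and (\ref{cacc}). After this, we may replace $\delta$ by $\min(\delta,1)$, since $\log N\ge1$. For the rest of the section we therefore assume that
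\[
\rho=1,\qquad\mu(\Omega)=1,\qquad0<\delta\le1,
\]
and $c,C$ denote positive constants which depend only on $m$.

\begin{notation}
Let $q$ be the least integer greater than $m/2$. Set $L=L_\Omega$, $G=(4+L)^{-2q}$, and $A'=\{x:d(x,A)\le1/4\}$.
\end{notation}

We prepare the proof with three lemmas. The first bounds $G$ from below.

\begin{lemma}\label{lower}
If $f\in\D(\Omega)$ vanishes outside $A'$, then $(\int f\,d\mu)^2\le C\inner{Gf}{f}$.
\end{lemma}

\begin{proof}
For $|t|\le1/4$, the function $y(t)=\cos(t\sqrt L)f\in\D(\Omega)$ vanishes outside $\{d(\cdot,A)\le1/2\}$. Let $\xi$ be a cutoff function supported in $\Omega$ and equal to $1$ near this set. The function $\int y(t)\,d\mu=\inner{y(t)}{\xi}$ is even and $C^2$ in $t$. Its second derivative is $-\E(y(t),\xi)$, which vanishes by strict locality. So $\int y(t)\,d\mu=\int f\,d\mu$ for $|t|\le1/4$.

Fix $\vartheta\in C_c^\infty((-1/4,1/4))$ with integral $1$, and put $F(\lambda)=\int\vartheta(t)\cos(t\sqrt\lambda)\,dt$. Then $|F(\lambda)|\le C(4+\lambda)^{-q}$ for $\lambda\ge0$. Since $\mu(\Omega)=1$,
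\[
\Big(\int f\,d\mu\Big)^2=\Big(\int_\Omega F(L)f\,d\mu\Big)^2\le\norm{F(L)f}_2^2\le C\inner{Gf}{f}.\qedhere
\]
\end{proof}

The second lemma carries smallness from the time scale $\delta$ to the time scale $1$.

\begin{lemma}\label{propagation}
Let $f,g\in L^2(\Omega)$ be nonnegative with integral $1$. Then $\inner{Gf}{g}\le CN$. If moreover $p\ge1$ and $\inner{P_s^\Omega f}{g}\le e^{-p/\delta}$ for $0<s\le\delta$, then
\[
\inner{Gf}{g}\le CNe^{-\sqrt p/2}.
\]
\end{lemma}

\begin{proof}
By (\ref{size}), $\norm{P_s^\Omega}_{1\to\infty}\le N\min(s,1)^{-m/2}$ for all $s>0$. Integrating against $s^{q-1}e^{-s}$ gives $\norm{(1+L)^{-q}}_{1\to\infty}\le C_1N$.

The function $F(z)=\inner{(z^2+L)^{-2q}f}{g}$ is analytic for $\re z>0$, and $F(2)=\inner{Gf}{g}$. For $\re z\ge1$ and $\lambda\ge0$, we have
\[
|z^2+\lambda|=|z+i\sqrt\lambda|\,|z-i\sqrt\lambda|\ge\sqrt{1+\lambda}.
\]
So by the spectral theorem and the Cauchy--Schwarz inequality,
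\[
|F(z)|\le\inner{(1+L)^{-q}f}{f}^{1/2}\inner{(1+L)^{-q}g}{g}^{1/2}\le C_1N\qquad(\re z\ge1).
\]
This proves the first claim.

Put $a=\sqrt p/\delta\ge1$. For real $z\ge1+a$ we have $(z^2-1)\delta\ge p/\delta$. Splitting the following integral at $s=\delta$, we get
\[
0\le F(z)=\frac1{\Gamma(2q)}\int_0^\infty s^{2q-1}e^{-z^2s}\inner{P^\Omega_sf}{g}ds\le e^{-p/\delta}+e^{-(z^2-1)\delta}F(1)\le(1+C_1N)e^{-p/\delta}.
\]
The map $w\mapsto1+a\sin w$ sends the strip $0\le\re w\le\pi/2$ into $\{\re z\ge1\}$, and its right edge into $[1+a,\infty)$. It takes the value $2$ at $w_0=\arcsin(1/a)\ge1/a$. The three lines theorem now gives
\[
F(2)\le(1+C_1N)\exp\Big(-\frac{2w_0}{\pi}\cdot\frac p\delta\Big)\le CNe^{-\sqrt p/2}.\qedhere
\]
\end{proof}

Together, these two bounds limit how many functions can live in a collar while exchanging little heat.

\begin{lemma}[Counting lemma]\label{counting}
Let $\psi_k\in\D(\Omega)$, $k\in\Z$, be nonnegative and vanish outside $A'$. Suppose that
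\[
\E(\psi_k)\le1,\qquad\inner{P^\Omega_s\psi_j}{\psi_k}\le Ke^{-|j-k|}\qquad(j,k\in\Z,\ 0<s\le\delta).
\]
Then for $0<\epsilon\le1$,
\[
\#\{k:\norm{\psi_k}_2\ge\epsilon\}\le CN\Big(\frac1\delta+\log\frac{NK}{\epsilon}\Big).
\]
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the set being counted. For $k\in\mathcal I$, apply (\ref{spectral}) to $P^\Omega_s$ with $s=\epsilon^2/2$, and use (\ref{size}). This gives
\[
\norm{\psi_k}_1^{-2}\le B:=N(2/\epsilon^2)^{1+m/2}.
\]
Set $\ell=\lceil1/\delta+\log(KB)\rceil$. Let $k_1<\dots<k_r$ be elements of $\mathcal I$ which are congruent modulo $\ell$, and put $f_i=\psi_{k_i}/\norm{\psi_{k_i}}_1$. For $i\ne j$ and $0<s\le\delta$,
\[
\inner{P^\Omega_sf_i}{f_j}\le KBe^{-\ell|i-j|}\le e^{-|i-j|/\delta}.
\]
We apply Lemma \ref{lower} to $\sum_if_i$, and Lemma \ref{propagation} to each term:
\[
r^2\le C\sum_{i,j=1}^r\inner{Gf_i}{f_j}\le CN\sum_{i,j=1}^re^{-\sqrt{|i-j|}/2}\le CNr.
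\]
Thus each residue class contains at most $CN$ elements of $\mathcal I$, and $\#\mathcal I\le CN\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{caccioppoli}]
Adding the same positive constant to $u$, $\bar u$ and $v$ preserves the hypotheses, and both sides of (\ref{cacc}) converge as this constant tends to $0$. So we may assume that $u$ and $v$ are bounded away from $0$. Let $\eta=(1-4d(\cdot,A))^+$, and set
\[
\Phi=\int\eta^3|J|\,d\mu,\qquad D=\int_\Omega(v|\Delta u|+u|\Delta v|)\,d\mu,\qquad Q=\int_\Omega\bar uv\,d\mu .
\]
These numbers are finite, and $Q>0$. Multiplying $u$ and $\bar u$ by a constant, we arrange that
\begin{equation}\label{normalize}
\Phi+D+Q=1.
\end{equation}
Then $\int_A|J|\,d\mu\le1$, and it is enough to prove that
\begin{equation}\label{goal}
D+MQ\ge c,\qquad\text{where } M=N\big(\delta^{-1}+\log(NK)\big).
\end{equation}

Put $\phi=\frac12\log(v/u)$, so that $J=2uv\nabla\phi$. For $k\in\Z$, let
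\[
S_k=\{x\in\Omega:|\phi-k|\le1\},\qquad S_k'=\{x\in\Omega:-\tfrac12\le\phi-k<\tfrac12\}.
\]
The sets $S_k'$ partition $\Omega$, and
\begin{equation}\label{ratio}
e^{-2}v\le e^{2k}u\le e^2v\quad\text{on }S_k.
\end{equation}
If $\beta$ is smooth and $\beta'$ has compact support, then $\beta(\phi)$, $u\beta(\phi)$ and $v\beta(\phi)$ are functions of $(u,v)$ with bounded gradient on the range in question. Hence they lie in $\D_\loc$. This justifies the test functions used below.

Fix such a $\beta$ which is nondecreasing and has $\beta'=1$ on $[-1,1]$. Taking $\zeta=\eta^4\beta(\phi-k)$ in (\ref{green}), we obtain
\begin{equation}\label{slice-energy}
\int_{S_k}\eta^4uv|\nabla\phi|^2\,d\mu\le C(\Phi+D)\le C.
\end{equation}

Next fix a smooth $\chi:\R\to[0,1]$ which is supported in $[-1,1]$ and equals $1$ on $[-\frac12,\frac12]$. Define
\[
g_k=\eta^2\chi(\phi-k),\qquad\psi_k=e^kg_ku .
\]
From the identity $|\nabla(gu)|^2=u^2|\nabla g|^2+\nabla u\cdot\nabla(g^2u)$, together with (\ref{ratio}), (\ref{slice-energy}) and (\ref{normalize}),
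\[
\E(\psi_k)=e^{2k}\int\big(u^2|\nabla g_k|^2-g_k^2u\Delta u\big)\,d\mu\le C\int_{S_k}\big(\eta^4uv|\nabla\phi|^2+uv+v|\Delta u|\big)\,d\mu\le C.
\]
Also $\psi_j\le e^ju$, and $\psi_k\le e^{2-k}v1_\Omega$ by (\ref{ratio}). Hence for $j\le k$ and $0<s\le\delta$,
\[
\inner{P^\Omega_s\psi_j}{\psi_k}\le e^{2+j-k}\int_\Omega vP_su\,d\mu\le e^2Ke^{-|j-k|}.
\]
So Lemma \ref{counting} applies to a fixed multiple of the sequence $(\psi_k)$.

Write $a_k=\norm{\psi_k}_2$ and $\epsilon_i=2^{-i}M^{-3/2}$. Since $\log M=\log N+\log(M/N)\le2M/N$, the lemma yields
\[
\#\{k:a_k\ge\epsilon_i\}\le CM(1+i),\qquad i=0,1,2,\dots
\]
Moreover $\sum_ka_k^2\le CQ$ by (\ref{ratio}). We use H\"older's inequality for the terms with $a_k\ge\epsilon_0$, and group the others according to $\epsilon_{i+1}\le a_k<\epsilon_i$. The result is
\begin{equation}\label{twothirds}
\sum_ka_k^{2/3}\le CM^{2/3}Q^{1/3}+C\sum_{i\ge0}M(2+i)\epsilon_i^{2/3}\le CM^{2/3}Q^{1/3}+C.
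\end{equation}

Finally, let $b_k=(\int_{S_k'}uv\,d\mu)^{1/2}$, so that $\sum_kb_k^2\le Q$. On $S_k'$ we have $\eta^2\sqrt{uv}\le e\psi_k$, and so $\int_{S'_k}\eta^2uv\,d\mu\le e\,a_kb_k$. By Cauchy--Schwarz and (\ref{slice-energy}), and then H\"older's inequality and (\ref{twothirds}),
\begin{align*}
\Phi=2\sum_k\int_{S_k'}\eta^3uv|\nabla\phi|\,d\mu
&\le C\sum_k(a_kb_k)^{1/2}\\
&\le C\Big(\sum_ka_k^{2/3}\Big)^{3/4}\Big(\sum_kb_k^2\Big)^{1/4}\le C(MQ)^{1/2}+CQ^{1/4}.
\end{align*}
With (\ref{normalize}), this gives $1\le C(MQ)^{1/2}+CQ^{1/4}+D+Q$. As $M\ge1$, (\ref{goal}) follows.
\end{proof}

\section{Widder's theorem}

We can now prove our uniqueness theorems. An \textbf{exhaustion function} is a function $\zeta\in\D_\loc\cap C(X)$ whose sublevel sets $\{\zeta\le j\}$ are all compact.

\begin{theorem}[Widder's theorem, local criterion]\label{local}
Let $(A_i,\Omega_i,\rho_i)$ be countably many collars, of sizes at most $N_i$, with a common exponent $m$. Suppose that $\sum_i1_{\Omega_i}$ is bounded, and set
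\[
\theta_i=\frac{\rho_i}{N_i(\rho_i^2+\log N_i)}.
\]
If some exhaustion function satisfies $|\nabla\zeta|\le\sum_i\theta_i1_{A_i}$, then $X$ has the Widder property.
\end{theorem}

\begin{proof}
Suppose not, and take $u,v,\bar u,\delta$ from Lemma \ref{reduction}. We have
\[
\theta_i\rho_i\le1,\qquad\theta_iN_i\Big(\frac{\rho_i}\delta+\frac{\log N_i}{\rho_i}\Big)\le\frac1\delta.
\]
So Proposition \ref{caccioppoli}, with $K=1$, gives
\[
\int_X|J|\,|\nabla\zeta|\,d\mu\le\sum_i\theta_i\int_{A_i}|J|\,d\mu\le\frac C\delta\sum_i\int_{\Omega_i}(\bar uv+v|\Delta u|+u|\Delta v|)\,d\mu<\infty.
\]
Since $\theta_i\le1$, the gradient of $\zeta$ is bounded. Thus $\zeta_j=\min(1,(j+1-\zeta)^+)$ is a cutoff function, and $\zeta_j\uparrow1$. By (\ref{green}),
\[
\Big|\int\zeta_j(v\Delta u-u\Delta v)\,d\mu\Big|\le\int_{\{\zeta\ge j\}}|J|\,|\nabla\zeta|\,d\mu\longrightarrow0 .
\]
By dominated convergence, this contradicts property 3 of Lemma \ref{reduction}.
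\end{proof}

\begin{theorem}[Widder's theorem, volume test]\label{global}
Suppose Assumption \ref{ultra} holds. Then $X$ has the Widder property if
\[
\text{\rm(a)}\quad\int^\infty\frac{r^{n-1}}{V(r)}\,dr=\infty\qquad\text{or}\qquad\text{\rm(b)}\quad\int^\infty\frac{r(\log r)^{n/2-1}}{V(r)}\,dr=\infty.
\]
\end{theorem}

Condition (b) adds something only when $n<2$.

\begin{proof}
Let $R$ range over the large powers of $2$. In case (a), put $\rho=R/2$. In case (b), let $\rho$ be the power of $2$ in $[\sqrt{\log R},2\sqrt{\log R})$. As $V$ is nondecreasing, the hypothesis implies in both cases that
\begin{equation}\label{dyadic}
\sum_R\frac{R^2\rho^{n-2}}{V(4R)}=\infty.
\end{equation}
The terms with $V(4R)>R^{n+3}$ have a finite sum, and we discard those values of $R$.

For each remaining $R$, divide $[R,2R]$ into $R/\rho$ intervals $[r,r+\rho]$. To each interval attach the collar $(A,\Omega,\rho)$ given by
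\[
A=\{r\le d(o,\cdot)\le r+\rho\},\qquad\Omega=\{r-\rho<d(o,\cdot)<r+2\rho\},
\]
with $N$ as in (\ref{size-ultra}). For a fixed $R$, the sets $\Omega$ overlap at most three times and lie in $\{R/2<d(o,\cdot)<4R\}$. So the whole family has bounded overlap.

For a fixed $R$, we also have $\sum N\le C(R/\rho+\rho^{-n}V(4R))$. In particular $\log N\le C\log R\le C\rho^2$, so that $\rho\theta\ge c/N$. By Cauchy--Schwarz,
\begin{equation}\label{increment}
\sum\rho\theta\ge\frac{c\,(R/\rho)^2}{R/\rho+\rho^{-n}V(4R)}\ge c\min\Big(1,\frac{R^2\rho^{n-2}}{V(4R)}\Big).
\end{equation}
Let $\Theta$ be a continuous, piecewise linear function on $[0,\infty)$, with slope $\theta$ on each of our intervals and slope $0$ elsewhere. By (\ref{dyadic}) and (\ref{increment}), it is unbounded. Now apply Theorem \ref{local} with $\zeta=\Theta(d(o,\cdot))$.
\end{proof}

Using balls instead of annuli gives a criterion of Ishige--Murata type.

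\begin{corollary}\label{osgood}
Let $\rho:X\to(0,1]$ be $1$-Lipschitz. Suppose there are $C_0$ and $m$ such that, for every $x\in X$ and $0<r\le\rho(x)$,
\[
V(x,2r)\le C_0V(x,r),\qquad\norm{P_{r^2}^{B(x,\rho(x))}}_{1\to\infty}\le\frac{C_0}{V(x,\rho(x))}\Big(\frac{\rho(x)}r\Big)^m.
\]
If some exhaustion function satisfies $|\nabla\zeta|\le\rho$, then $X$ has the Widder property. Such a function exists if $\rho\ge\rho_0(d(o,\cdot))$ for a continuous $\rho_0\ge0$ with $\int^\infty\rho_0(r)\,dr=\infty$.
\end{corollary}

\begin{proof}
By the Vitali covering lemma there are points $x_i$, with $r_i=\rho(x_i)$, such that the balls $B(x_i,r_i/100)$ are disjoint and the balls $A_i=B(x_i,r_i/20)$ cover $X$. Put $\Omega_i=B(x_i,r_i/10)$. The collars $(A_i,\Omega_i,r_i/20)$ have uniformly bounded size, so $\theta_i\ge c\rho$ on $A_i$.

If $y\in\Omega_i$, then $|\rho(y)-r_i|\le r_i/10$, and hence $B(x_i,r_i/100)\subset B(y,\rho(y)/4)\subset B(x_i,r_i)$. By doubling, $V(x_i,r_i/100)\ge C_0^{-7}V(y,\rho(y)/4)$. So $y$ lies in at most $C_0^7$ of the sets $\Omega_i$, and Theorem \ref{local} applies to a multiple of $\zeta$. For the last sentence, take $\zeta(x)=\int_0^{d(o,x)}\rho_0(r)\,dr$.
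\end{proof}

A uniform parabolic Harnack inequality at scales below $\rho$ implies the two displayed hypotheses, once $\rho$ is reduced by a constant factor \cite{sturm3}. Thus Corollary \ref{osgood} contains the theorem of \cite{im} for the heat equation, and shows that the Poincar\'e inequality plays no role in it. (The paper \cite{im} also allows time-dependent coefficients and lower order terms, which we do not treat.) Taking $\rho=1$, we see that volume doubling and a Gaussian upper bound imply the Widder property.

\section{Conditions for nonuniqueness of nonnegative solutions}

We now show that test (a) of Theorem \ref{global} cannot be improved.

\begin{theorem}\label{sharp}
Let $n\ge3$ and $m\ge\max(n,5)$ be integers. Let $\omega:[1,\infty)\to[1,\infty)$ be nondecreasing, with $\int_1^\infty dr/(r\omega(r))<\infty$. Then there is a smooth, complete, connected Riemannian manifold $X$ of dimension $m$ which satisfies Assumption \ref{ultra}, has $V(r)\le Cr^n\omega(r)$ for $r\ge1$, and does not have the Widder property.
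\end{theorem}

For $m=n\ge5$, this is the statement given in the introduction. We make no claim of optimality when $m\le4$, or for test (b).

\subsection{The manifold}

We attach a chain of small handles to the flat manifold $Y=\R^n\times(\R/10\Z)^{m-n}$, whose distance we denote by $|x-y|$. The handles will let heat come in from infinity. They are placed along a discrete Cantor set of dimension two. This is just sparse enough that, for short times, travel through $Y$ cannot compete with travel through the handles.

Fix an injection $\iota:\{0,\dots,24\}\to\{0,1,2\}^3\subset\R^n$. If $j=\sum_pd_p25^p$ in base $25$, set
\[
x_j=100\sum_p5^p\big(\iota(d_p)-\iota(0)\big)\in\R^n\times\{0\}\subset Y.
\]
Let $p$ be the highest digit in which $j$ and $k$ differ. Then $|j-k|<25^{p+1}$, while some coordinate of $x_j-x_k$ has absolute value at least $100(5^p-2\sum_{l<p}5^l)\ge50\cdot5^p$. Hence
\begin{equation}\label{snowflake}
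|x_j-x_k|\ge10\sqrt{|j-k|}.
\end{equation}

Put $\omega_i=\min_{0\le l\le i}2^{i-l}\lceil\omega(2^l)\rceil$. These integers satisfy $\omega_i\le\omega_{i+1}\le2\omega_i$, and
\[
\sum_i\frac1{\omega_i}\le\sum_i\sum_{l\le i}\frac{2^{l-i}}{\omega(2^l)}<\infty.
\]
Given $\epsilon>0$, let $a_0,a_1,\dots$ be the sequence made of consecutive groups $i=0,1,\dots$, where group $i$ consists of $4^i\omega_i$ terms equal to $\epsilon2^{-i}/\omega_i$. The sum of group $i$ is $\epsilon2^i$. We have
\begin{equation}\label{radii}
\frac{a_j}4\le a_{j+1}\le a_j,\qquad\sigma:=\sum_ja_j^2=\epsilon^2\sum_i\frac1{\omega_i}.
\end{equation}
We require $\epsilon\le1$ and $\sigma\le10^{-4}$, and will decrease $\epsilon$ once more below.

Fix a unit vector $\mathbf e\in\R^n$. For each $j\ge0$, remove from $Y$ the two open balls
\[
b_j^+=B(x_j+3a_j\mathbf e,a_j),\qquad b_j^-=B(x_{j+1}-3a_j\mathbf e,a_j),
\]
and identify their boundaries by an isometry, forming a sphere $\Sigma_j$. The doubles of all these balls are disjoint. Call the resulting manifold $X$, and fix $o\in\Sigma_0$.

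Near $\Sigma_j$, the flat metric reads $ds^2+(a_j+|s|)^2g_{S^{m-1}}$ with $|s|<a_j$. We replace $a_j+|s|$ by $a_jF(s/a_j)$, where $F$ is a fixed smooth even function with $1+|s|\le F(s)\le2(1+|s|)$, and $F(s)=1+|s|$ for $|s|\ge1/2$. The new metric is smooth, and lies between the flat metric and four times the flat metric. Outside the balls $B(x_j,20a_j)$, the manifolds $X$ and $Y$ coincide.

\begin{lemma}\label{geometry}
The manifold $X$ is complete, and $V(r)\le C_\epsilon r^n\omega(r)$ for $r\ge1$. It satisfies Assumption \ref{ultra} with a constant which depends only on $m$ and $n$.
\end{lemma}

The proof is elementary and is given in Appendix \ref{app}. In the rest of this section, constants depend only on $m$ and $n$. In particular they do not depend on $\epsilon$.

\subsection{A subsolution}

We continue to use the coordinates of $Y$ on $X$, and define the subsets
\[
K_j=\{|x-x_j|\le30a_j\},\qquad O_j=\{|x-x_j|<2\},\qquad S_j=\{1\le|x-x_j|<2\}
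\]
of $X$. Each $K_j$ is connected, and $K_j\cap K_{j+1}=\Sigma_j$. So $O=\bigcup_jO_j$ is a connected open set with smooth boundary. Let $G_O$ denote its Dirichlet Green function, and also the Green operator.

By (\ref{radii}), the $a_j$-neighborhoods of the sets $K_j$, rescaled by $1/a_j$, range over a compact family of Riemannian manifolds. Let $w$ be positive and harmonic on the union of this neighborhood and $O_j$, and suppose it vanishes on $\{|x-x_j|=2\}$. The classical Harnack inequality and the maximum principle give
\begin{gather}
\max_{K_j}w\le C\min_{K_j}w,\label{harnack}\\
w(x)\le C\,a_j^{m-2}\big(|x-x_j|^{2-m}-2^{2-m}\big)\max_{K_j}w\qquad(x\in O_j\setminus K_j).\label{barrier}
\end{gather}

Choose $y_l\in\Sigma_l$, and let $H$ be a subsequential limit of $G_O(\cdot,y_l)/G_O(o,y_l)$ as $l\to\infty$. It is positive and harmonic on $O$, and it satisfies (\ref{harnack}) and (\ref{barrier}). In particular it vanishes continuously on $\partial O$. Set
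\[
H_j=\max_{K_j}H,\qquad c_j=a_j^{m-2}H_j.
\]
By (\ref{radii}), (\ref{harnack}) and (\ref{barrier}), there is a constant $\Lambda\ge e$ such that
\begin{equation}\label{cj}
c_k\le\Lambda^{|j-k|}c_j,\qquad H\le Cc_j\ \text{ on }\{\tfrac12\le|x-x_j|<2\}.
\end{equation}

Let $z_j=G_O1_{K_j}$. Since $m\ge n\ge3$, Lemma \ref{geometry} gives
\[
z_j\le\int_0^\infty\min\big(1,C\gamma(t)a_j^m\big)\,dt\le Ca_j^2 .
\]
It follows that
\begin{equation}\label{zj}
H_jz_j\le Ca_j^2H\quad\text{on }O.
\end{equation}
Indeed, this holds on $K_j$ by (\ref{harnack}), and then everywhere by the maximum principle for Green potentials.

\begin{lemma}\label{sub}
Let $\underline w(t,x)=H(x)-P_t^OH(x)$ for $t>0$ and $x\in O$, and let $\underline w=0$ elsewhere on $\R\times X$. Then $\underline w$ is continuous and nonnegative, solves the heat equation on $(0,\infty)\times O$, and is not identically zero at any time $t>0$.
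\end{lemma}

\begin{proof}
As $H$ is positive and harmonic, $P^O_tH$ is a smooth solution which increases locally uniformly to $H$ as $t\downarrow0$. Continuity on $\partial O$ follows from $0\le\underline w\le H$. It remains to prove the last claim.

For $j\ge3$, the estimates (\ref{harnack}) and (\ref{barrier}) apply to both $z_0$ and $H$. Because $m\ge5$,
\[
a_j^{2m-4}\int_{30a_j}^2r^{4-2m}\,r^{m-1}\,dr\le Ca_j^m .
\]
Using this, the symmetry of $G_O$, and (\ref{zj}), we find
\[
\int_{O_j}z_0H\,d\mu\le CH_j\int_{K_j}z_0\,d\mu=CH_j\int_{K_0}z_j\,d\mu\le Ca_j^2\int_{K_0}H\,d\mu.
\]
The right side is summable in $j$, and so
\[
\int_0^\infty\int_{K_0}P_t^OH\,d\mu\,dt=\int_Oz_0H\,d\mu<\infty.
\]
If $P^O_tH=H$ held for one $t>0$, it would hold for all $t$, by the semigroup property and monotonicity. The last integral would then be infinite.
\end{proof}

\subsection{A supersolution}

The function $\underline w$ loses heat through $\partial O$. The spacing (\ref{snowflake}) ensures that, for a short time, the temperature stays finite when this heat is allowed to return.

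\begin{lemma}\label{super}
If $\epsilon$ is small enough, there are $T>0$ and a continuous, nonnegative weak supersolution $\overline w$ of the heat equation on $[0,T]\times X$ such that $\overline w\ge H$ on $[0,T]\times O$.
\end{lemma}

\begin{proof}
Let $\kappa=\log\Lambda$ and $T=1/(4\kappa)$. Writing $x'$ for the $\R^n$ component of $x\in Y$, define
\[
E(t,x)=\frac{e^t}{(1+4\kappa t)^{n/2}}\sum_{k\ge0}c_k\exp\Big(-\frac{\kappa|x'-x_k|^2}{1+4\kappa t}\Big),\qquad0\le t\le T.
\]
Each exponential, and each of its derivatives of order at most two, is bounded by $Ce^{-\kappa|x'-x_k|^2/4}$. By (\ref{snowflake}) and (\ref{cj}), the series converges locally uniformly with these derivatives, and $(\partial_t-\Delta)E=E$ on $[0,T]\times Y$. If $|x-x_j|\le2$, then $|x'-x_k|\ge8\sqrt{|j-k|}$ for all $k$, so the $k$th term and its gradient are at most $Cc_j\Lambda^{-15|j-k|}$. The $j$th term gives a lower bound. Thus
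\begin{equation}\label{E}
C^{-1}c_j\le E,\qquad E+|\nabla E|\le Cc_j\qquad\text{when }|x-x_j|\le2.
\end{equation}

Choose a smooth $\alpha:X\to[0,1]$ which vanishes on each set $\{|x-x_j|\le25a_j\}$, equals $1$ outside $\bigcup_jK_j$, and satisfies $a_j|\nabla\alpha|+a_j^2|\Delta\alpha|\le C$ on $K_j$. Then $\alpha E$ is a function on $[0,T]\times X$. Put
\[
f_{\rm in}=\sum_jH_j1_{K_j},\qquad f_{\rm out}=\sum_jc_j1_{S_j}.
\]
Since $a_j^{-2}c_j\le H_j$, (\ref{E}) gives
\begin{equation}\label{super1}
(\partial_t-\Delta)(\alpha E)\ge C^{-1}f_{\rm out}-C_1f_{\rm in}.
\end{equation}

We cancel the last term by means of $Z=\sum_jH_jz_j$. This function satisfies $-\Delta Z=f_{\rm in}$ on $O$, and $Z\le C\sigma H$ by (\ref{zj}). Let $\beta:X\to[0,1]$ be given on each $O_j$ by a fixed smooth function of $|x-x_j|$, equal to $1$ on $[0,1]$ and to $0$ on $[3/2,2]$, and let $\beta=0$ outside $O$. Both $H$ and $Z$ are harmonic on $\{\frac12<|x-x_j|<2\}$. So (\ref{cj}) and the interior gradient estimate give, on all of $X$,
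\begin{equation}\label{super2}
-\Delta(\beta Z)\ge f_{\rm in}-C\sigma f_{\rm out},\qquad-\Delta(\beta H)\ge-Cf_{\rm out}.
\end{equation}
Take $\epsilon$, and hence $\sigma$, so small that (\ref{super1}) and (\ref{super2}) imply $(\partial_t-\Delta)(\alpha E+C_1\beta Z)\ge cf_{\rm out}$ with $c>0$. For large $C_2$, the function
\[
\overline w=\beta H+C_2(\alpha E+C_1\beta Z)
\]
is then a supersolution. It dominates $H$ where $\beta=1$. For large $C_2$ it also dominates $H$ on each $S_j$, by (\ref{cj}) and (\ref{E}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $\epsilon$ and $T$ as in Lemma \ref{super}. In view of Lemma \ref{geometry}, we only have to disprove the Widder property. Exhaust $X$ by smooth precompact domains $X_l$. Let $h_l$ solve the heat equation on $(-1,T)\times X_l$ with the values of $\underline w$ on the parabolic boundary.

By the maximum principle, $h_l\ge0$, $h_l=0$ for $t\le0$, and $h_l\le\overline w$ for $t\ge0$. The maximum principle on $(0,T)\times(X_l\cap O)$ gives $h_l\ge\underline w$. By interior estimates, a subsequence converges locally smoothly to a solution $h$ on $(-1,T)\times X$. Extended by zero, $h$ is a nonnegative solution on $(-\infty,T)\times X$ which vanishes for $t\le0$. It dominates $\underline w$, and so is nonzero by Lemma \ref{sub}.
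\end{proof}

\section{An application to positive eigenfunctions}

It is observed in \cite[Section 7]{es} that the Widder property implies $P_t1=1$. On a manifold, the same reasoning applies to any positive solution of $\Delta H=\lambda H$. The function $e^{\lambda t}H-P_tH$ is a nonnegative solution with zero initial data, so the Widder property forces
\begin{equation}\label{invariant}
P_tH=e^{\lambda t}H\qquad(t>0).
\end{equation}
In other words, the Doob transform by $H$ is conservative. One might hope that these elliptic conditions, taken all together, characterize the Widder property. We show that they do not, since they tolerate one more power of $r$ in the volume growth.

\begin{theorem}\label{eigen}
Suppose Assumption \ref{ultra} holds and $\liminf_{r\to\infty}V(r)/r^{n+1}<\infty$. Then (\ref{invariant}) holds for every $\lambda\in\R$ and every nonnegative $H\in\D_\loc$ with $\Delta H=\lambda H$.
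\end{theorem}

\begin{proof}
By (\ref{minimal}), $P_tH\le e^{\lambda t}H$, and so $e^{-\lambda t}P_tH$ is nonincreasing in $t$. Let $f\ge0$ be bounded with compact support. Put $\tau=|\lambda|+1$ and $v=\int_0^\infty e^{-\tau t}P_tf\,dt$. Then $\Delta v=\tau v-f$, and
\begin{equation}\label{Hv}
\inner{H}{v}=\int_0^\infty e^{-\tau t}\inner{P_tH}{f}dt\le\frac{\inner{H}{f}}{\tau-\lambda}.
\end{equation}
In particular, $g=Hv+v|\Delta H|+H|\Delta v|$ is integrable.

Let $r\to\infty$ along a sequence with $V(4r)\le Cr^{n+1}$. Consider the collar
\[
A=\{2r\le d(o,\cdot)\le3r\},\qquad\Omega=\{r<d(o,\cdot)<4r\},\qquad\rho=r.
\]
By (\ref{size-ultra}), it has size at most $Cr$. We apply Proposition \ref{caccioppoli} with $u=\bar u=H$, $\delta=r$ and $K=e^{\tau r}$, and obtain
\[
\frac1r\int_A|J|\,d\mu\le C\int_\Omega g\,d\mu\longrightarrow0.
\]
Taking $\zeta=\min(1,(3-d(o,\cdot)/r)^+)$ in (\ref{green}), we conclude that $\int(v\Delta H-H\Delta v)\,d\mu=0$. This says that equality holds in (\ref{Hv}). Hence $\inner{P_tH}{f}=e^{\lambda t}\inner{H}{f}$ for almost every $t$, and for every $t$ by monotonicity.
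\end{proof}

Combining this with Theorem \ref{sharp} for $\omega(r)=r$ gives the following.

\begin{corollary}
For each $n\ge5$ there is a complete $n$-manifold, satisfying the Sobolev inequality (\ref{sobolev}), on which every positive eigenfunction of the Laplacian satisfies (\ref{invariant}), but on which nonnegative solutions of the heat equation are not determined by their initial data.
\end{corollary}

\appendix

\section{Geometry of the example}\label{app}

\begin{proof}[Proof of Lemma \ref{geometry}]
We start with Assumption \ref{ultra}. It holds on $Y$, so (\ref{nash}) holds on $Y$. Let $f\in C_c^\infty(X)$, regarded as a function on $Y$ with the balls $b_j^\pm$ removed. For each removed ball $b$, let $f_b$ be the mean of $f$ over $2b\setminus b$, and let $x^*$ denote the inversion of $x$ in $\partial b$. Extend $f$ into $b$ by
\[
\tilde f(x)=f_b+\chi_b(x)\big(f(x^*)-f_b\big),
\]
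where $\chi_b$ is a rescaled copy of a fixed smooth function which equals $1$ on $\partial b$ and $0$ on $\frac12b$. By scaling and the Poincar\'e inequality on a Euclidean annulus,
\[
\int_b|\tilde f|\le C\int_{2b\setminus b}|f|,\qquad\int_b|\nabla\tilde f|^2\le C\int_{2b\setminus b}|\nabla f|^2.
\]
The annuli are disjoint, and the metric of $X$ is within a factor of $4$ of the flat one. So (\ref{nash}) for $\tilde f$ on $Y$ gives (\ref{nash}) for $f$ on $X$, with a constant depending only on $m$ and $n$. It extends to $\D\cap L^1$ by approximation.

Next we bound distances from below. Put $r_j=a_0+\dots+a_{j-1}$, and let $B_j\subset Y$ be the closure of $b_j^+\cup b_j^-$. We claim that
\begin{equation}\label{noshortcut}
\dist_Y(B_j,B_k)\ge r_k-r_j\qquad(j<k).
\end{equation}
Consider one ball from $B_j$ and one from $B_k$. If they lie next to the same point $x_p$, then $k=j+1$, and their distance is at least $2a_j\ge r_k-r_j$. Otherwise they lie next to points $x_p,x_{p'}$ with $p'-p\ge(k-j)/2$. By (\ref{snowflake}), their distance is then at least $\sqrt{k-j}$. By Cauchy--Schwarz, $r_k-r_j\le\sqrt{\sigma(k-j)}$, and (\ref{noshortcut}) follows.

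The function $\varphi=\inf_j\big(r_j+\dist_Y(\cdot,B_j)\big)$ is $1$-Lipschitz on $Y$. By (\ref{noshortcut}), it equals $r_j$ on $B_j$. So it defines a $1$-Lipschitz function on $X$ which vanishes at $o$. Consequently,
\begin{equation}\label{ball}
B(o,r)\subset\bigcup_{j:\,r_j<r}\{x:\dist_Y(x,B_j)<r\}.
\end{equation}
Since $r_j\to\infty$, balls are precompact, and $X$ is complete.

Finally, let $r\ge1$, and let $i$ be the least nonnegative integer with $\epsilon2^i\ge r$. Every $j$ with $r_j<r$ belongs to one of the groups $0,\dots,i$. So the number of such $j$ is at most $2\cdot4^i\omega_i\le C_\epsilon r^2\omega(r)$, by the definition of $\omega_i$. Choose $p$ with $5^p\le r<5^{p+1}$. For each $l$, the points $x_j$ with $25^pl\le j<25^p(l+1)$ form a set of diameter at most $Cr$. Therefore the right side of (\ref{ball}) is covered by $C_\epsilon\omega(r)$ balls of $Y$ of radius $Cr$. Each of them has volume at most $Cr^n$, which gives the volume bound.
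\end{proof}

\end{document}
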